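# Hidden supersymmetry and the crossover from spin-density wave to superconducting fluctuations in two chains of Tomonaga-Luttinger liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the temperature $T_\times$ at which superconducting fluctuations overtake spin-density wave (SDW) fluctuations in two weakly repulsive chains coupled by hopping. To first order in the renormalized backward scattering $g_1^*$, a supersymmetry of the transverse modes expresses the difference of the two inverse correlation lengths through the logarithmic derivative of one energy level. This formula remains valid where the running couplings become strong. With $g_\theta=2g_2-g_1$ and the transverse gap $M$, the spin gap is $2\pi^2(g_1^*/g_\theta^2)M$ for $g_1^*\ll g_\theta^2$. The crossover lies well between the two gaps only for $g_1^*\ll g_\theta^3$, where $T_\times=2\pi(g_1^*/g_\theta^3)M$. Both coefficients are asymptotically exact. At fixed $g_1^*/g_\theta$, the crossover lies exponentially far above every gap.

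---

In the organic conductors $\rm (TMTSF)_2X$, pressure suppresses a spin-density wave (SDW) and a superconducting state takes its place [1]. Pressure increases the hopping between the chains and also degrades the nesting of the Fermi surface. The second effect has been followed by numerical renormalization-group calculations for arrays of chains [2]. The first can be isolated in a system of two chains, where the nesting stays perfect.

Two repulsive chains have dominant singlet superconducting (SS) fluctuations at zero temperature [3,4]. Yoshioka and Suzumura [5] argued that the SDW dominates at higher energies. From a numerical solution of scaling equations, they identified a gapless region I, a region III with transverse gaps, and a region II with a spin gap as well. They placed the crossover from SDW to SS in region III. The couplings are strong there, so the scaling equations cannot control that conclusion.

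The transverse gap $M$ was found by Finkel'stein and Larkin [6], and Schulz [4] estimated the spin gap induced by weak backward scattering as $(g_1^*/g_2^*)M$. Later work expressed the model in Majorana fermions and traced the spin gap to a condensate of the transverse modes [7,8]. For generic interactions the flow approaches an SO(6)-symmetric model with one gap scale [9]. Departures from this symmetry have been studied with one-loop invariants [10] and, for very different velocities, with an adiabatic approximation [8]. These methods do not fix the condensate at equal velocities, or its dependence on temperature.

In the present paper we obtain both from the supersymmetry of three interacting Majorana fermions, discovered by Witten [11]. The spin gap turns out to exceed the estimate of Ref. [4] by a factor of order $1/g_\theta$, and its coefficient is determined. We also locate the crossover for all ratios of backward to forward scattering. The results are field-theoretical and asymptotically exact for weak bare interactions. The known nonperturbative properties on which they rest are stated where they are used.

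With $v_F=k_B=1$, the Hamiltonian of Ref. [5] is

$$
\begin{aligned}
{\cal H}={}&\int dx\,\big[R^\dagger(-i\partial_x-t\tau^x)R+L^\dagger(i\partial_x-t\tau^x)L\big]\\
&+\pi\sum_{n=1,2}\int dx\,\big[g_\theta\,(R_n^\dagger R_n)(L_n^\dagger L_n)-g_1\,(R_n^\dagger\boldsymbol\sigma R_n)\cdot(L_n^\dagger\boldsymbol\sigma L_n)\big].
\end{aligned}\tag{1}
$$

Here $R$ and $L$ are the right- and left-going electrons. The Pauli matrices $\sigma^{1,2,3}$ act on the spin and $\tau^{x,y,z}$ on the chain index $n$. We take $g_1$ and $g_\theta=2g_2-g_1$ positive and small. The competing order parameters are the out-of-phase SDW and the interchain singlet pair,

$$
O_{\rm SDW}=R^\dagger\sigma^3\tau^zL,\qquad O_{\rm SS}=R^{T}\sigma^2\tau^xL. \tag{2}
$$

Between the cutoff $\Lambda$ and $t$, the chains scale independently. The coupling $g_\theta$ stays constant, and $g_1$ decreases to $g_1^*=g_1/[1+2g_1\ln(\Lambda/t)]$ [12]. From now on $t$ denotes the renormalized hopping, and the temperature obeys $T\ll t$.

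The substitution $R\to e^{itx\tau^x}R$, $L\to e^{-itx\tau^x}\tau^zL$ removes the hopping. In the interaction it replaces $\tau^z$ by $\tau^z\cos2tx-\tau^y\sin2tx$ for both $R$ and $L$. Oscillating terms drop out below $t$, so $\tau^z\otimes\tau^z$ becomes $(\tau^z\otimes\tau^z+\tau^y\otimes\tau^y)/2$. Up to a phase, the order parameters become

$$
O_{\rm SDW}=R^\dagger\sigma^3L,\qquad O_{\rm SS}=R^T\sigma^2\tau^yL. \tag{3}
$$

The total charge decouples as a free boson with Hamiltonian ${\cal H}_\theta$, velocity $v_\theta=(1-g_\theta^2)^{1/2}$ and exponent $\eta_\theta=[(1-g_\theta)/(1+g_\theta)]^{1/2}$. The remaining modes are six Majorana fermions $\chi_p^A$, where $p=R,L$ and $\{\chi^A_p(x),\chi^A_p(x')\}=\delta(x-x')$ [7,9]. They form a spin triplet, $A=\alpha=1,2,3$, and three transverse modes, $A=i=x,y,z$. The currents $J_p^{AB}=-i\chi_p^A\chi_p^B$ are

$$
J_R^{12}=\tfrac12R^\dagger\sigma^3R,\qquad J_R^{xy}=\tfrac12R^\dagger\tau^zR,\qquad J_R^{\alpha i}=\tfrac12R^\dagger\sigma^\alpha\tau^iR, \tag{4}
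$$

and cyclic permutations. For $L$ we use the same formulas with the sign of the last one reversed, which is a choice of sign for $\chi_L^\alpha$.

Let $\kappa_A=i\chi_R^A\chi_L^A$. Since $J_R^{AB}J_L^{AB}=-\kappa_A\kappa_B$, the effective Hamiltonian is

$$
{\cal H}={\cal H}_\theta-\frac i2\sum_A\int dx\,(\chi_R^A\partial_x\chi_R^A-\chi_L^A\partial_x\chi_L^A)-2\pi\sum_{A<B}g_{AB}\int dx\,\kappa_A\kappa_B. \tag{5}
$$

It has five independent couplings, whose values at the scale $t$ are

$$
\begin{gathered}
a\equiv g_{\alpha\beta}=-g_1^*,\qquad b\equiv g_{\alpha y}=g_{\alpha z}=g_1^*/2,\qquad c\equiv g_{\alpha x}=0,\\
d\equiv g_{yz}=0,\qquad f\equiv g_{xy}=g_{xz}=g_\theta/2.
\end{gathered}\tag{6}
$$

The matching at $t$ adds corrections of second order. Those to $a$, $b$ and $c$ contain a factor $g_1^*$, because for $g_1=0$ the spins of $R$ and $L$ are separately conserved. Equation (6) can therefore be used however small $g_1^*/g_\theta$ is.

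In Ref. [5] the dominant fluctuation is the one with the smaller running exponent. To extend this criterion to strong coupling we compare thermal correlation lengths, as is done for the $t$-$J$ chain in Ref. [13]. A power law $x^{-2\Delta}$ corresponds to $\xi^{-1}=2\pi T\Delta$, so we define $T_\times$ by $\xi_{\rm SDW}=\xi_{\rm SS}$.

When space and imaginary time are exchanged, $\xi^{-1}$ becomes an excitation energy of Eq. (5) on a ring of length $1/T$. The operators (3) are SO(6) spinors in both chiralities, so they create states in which all $\chi_p^A$ are periodic. In the free ground states of this ring, the zero modes give $\int\kappa_A\,dx=s_A/2$ with $s_A=\pm1$. The signs $s_A$ specify the fermion parities of the six species. These parities are conserved by Eq. (5), and so label sectors at any coupling. The symmetry $\chi_R\to-\chi_R$ makes the sectors $s$ and $-s$ degenerate.

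On the zero modes, $s_As_B=-4(\int J_R^{AB}dx)(\int J_L^{AB}dx)$, and each integral equals $\pm1/2$. Hence $s_As_B=1$ precisely when the operator commutes with $\int(J_R^{AB}+J_L^{AB})dx$. By Eqs. (3) and (4), $O_{\rm SS}$ commutes with all fifteen of these charges, while $O_{\rm SDW}$ commutes with those that do not carry the index 3. We may thus take all $s_A=1$ for SS and reverse only $s_3$ for SDW.

Let $\delta(T)$ be the lowest energy in the SDW sector minus that in the SS sector. The total charge contributes the dimensions $\eta_\theta/4$ and $1/4\eta_\theta$, respectively, so that

$$
\xi_{\rm SDW}^{-1}-\xi_{\rm SS}^{-1}=\delta(T)-\frac{\pi T}{2v_\theta}\left(\frac1{\eta_\theta}-\eta_\theta\right)=\delta(T)-\frac{\pi g_\theta T}{1-g_\theta^2}. \tag{7}
$$

We drop $g_\theta^2$ in the last denominator.

In region I the running couplings are small. First-order perturbation theory shifts the energy of sector $s$ by $-(\pi T/2)\sum_{A<B}g_{AB}s_As_B$, with the couplings taken at $\ell=\ln(t/T)$. Therefore

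$$
\delta=\pi TX,\qquad X=2a+2b+c, \tag{8}
$$

and the crossover occurs at $X=g_\theta$. The contraction $\langle\kappa_A(x)\kappa_A(0)\rangle=(2\pi x)^{-2}$ gives the standard one-loop equations $\dot g_{AB}=\sum_{C\ne A,B}g_{AC}g_{CB}$, where the dot is $d/d\ell$. Explicitly,

$$
\begin{gathered}
\dot a=a^2+2b^2+c^2,\qquad \dot b=(2a+d)b+fc,\qquad \dot c=2ac+2fb,\\
\dot d=f^2+3b^2,\qquad \dot f=fd+3bc.
\end{gathered}\tag{9}
$$

These equations include the operator products of different cosine terms, which are omitted in Ref. [5] and are needed to preserve spin-rotation symmetry. They imply

$$
\dot X=\tfrac12X^2+\tfrac12(2b-c)^2+c^2+2b(d+f)+2fc. \tag{10}
$$

We show that $X$ passes through $g_\theta$ exactly once before the flow diverges. The couplings $b,c,d,f$ stay nonnegative, since the derivative of each is nonnegative when it vanishes. Also $\dot a\ge0$, so $a\ge-g_1^*$ and $b\ge(g_1^*/2)e^{-2g_1^*\ell}>0$. By Eq. (10), $X$ increases strictly from $X(0)=-g_1^*$.

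Because $\dot d\ge f^2$ and $\dot f\ge fd$, the couplings $d$ and $f$ are bounded below by the solution for $g_1^*=0$,

$$
d_0=\frac{g_\theta}2\tan\frac{g_\theta\ell}2,\qquad f_0=\frac{g_\theta}2\sec\frac{g_\theta\ell}2. \tag{11}
$$

The flow thus diverges at some $\ell^*\le\pi/g_\theta$. Suppose that $X$ stayed bounded. Then $a$, $b$ and $c$ would be bounded, and $u=d+f$ would diverge. From $\dot u=fu+3b(b+c)$ we would have $\dot u/u\le u+{\rm const}$, so $\int_0^{\ell^*}u\,d\ell=\infty$. But $\dot X\ge2bu$ would then make $X$ unbounded, a contradiction. Hence $X\to\infty$, which proves the claim.

Since Eq. (9) is homogeneous, the crossover is at

$$
\ln\frac t{T_\times}\simeq\frac{F(r)}{g_\theta},\qquad r=\frac{g_1^*}{g_\theta},\qquad 0<F(r)<g_\theta\ell^*\le\pi, \tag{12}
$$

where $F$ and $g_\theta\ell^*$ depend only on $r$. At fixed $r$, all couplings at $T_\times$ are of order $g_\theta$, which justifies the one-loop calculation. The gaps open near $\ell^*$, at a temperature lower than $T_\times$ by a factor $e^{-{\rm const}/g_\theta}$.

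The crossover can therefore reach strong coupling only for $r\ll1$. In that case we expand in $a$, $b$ and $c$, and treat the transverse modes exactly. Their Hamiltonian $H$ has the interaction $-2\pi\sum_ig_i\int\kappa_j\kappa_k\,dx$, where $(i,j,k)$ is a cyclic permutation of $(x,y,z)$, $g_x=d$ and $g_y=g_z=f$. The difference $f_0^2-d_0^2=g_\theta^2/4$ stays small while both couplings grow. At strong coupling, $H$ is thus the O(3) Gross-Neveu model, up to an anisotropy of order $g_\theta^2$.

We use the following known properties of this model [11,14]. It is supersymmetric and has a gap. It has two supersymmetric vacua, with opposite values of $\langle\kappa_i\rangle$. Its particles are kinks between these vacua, and they saturate the Bogomol'nyi bound: a kink at rest is annihilated by one combination of the two supercharges. We define $M$ as the kink mass, which is the one-electron gap at $g_1=0$. By Eq. (11),

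$$
\ln\frac tM\simeq\frac\pi{g_\theta},\qquad \frac{\partial\ln M}{\partial g_\theta}=\frac\pi{g_\theta^2}\,[1+O(g_\theta)]. \tag{13}
$$

The correction comes from higher loops, and derivatives are taken at fixed $t$.

For free fermions the supercharges are $Q_p=2i\sqrt\pi\int dx\,\chi_p^x\chi_p^y\chi_p^z$. On the periodic ring they satisfy

$$
Q_R^2=H+P,\qquad Q_L^2=H-P,\qquad \{Q_R,Q_L\}=0, \tag{14}
$$

where $P$ is the momentum and the vacuum energy density is zero. The anticommutation rules give

$$
[Q_L,\kappa_z]=2\sqrt\pi\,\chi_R^z\chi_L^x\chi_L^y,\qquad \{Q_R,[Q_L,\kappa_z]\}=4\pi i\,\kappa_x\kappa_y, \tag{15}
$$

and cyclic permutations. Thus $\kappa_i$, which couples to the spin triplet, is the lowest component of a superfield. The highest component of the same superfield is the interaction multiplying $g_i$.

The interaction is consequently an integral over superspace, and it preserves supersymmetry for any $g_i$. Renormalization produces no other term, since the $\kappa_i$ are the only nonconstant scalars of dimension at most one that conserve the three parities. In a supersymmetric scheme, Eq. (14) holds for the interacting supercharges, and the two components of each superfield renormalize together. Inside expectation values we then have

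$$
\frac{\partial H}{\partial g_i}=\frac i2\{Q_R,[Q_L,K_i]\},\qquad K_i=\int\kappa_i\,dx. \tag{16}
$$

A change of scheme at the scale $t$ changes $\kappa_i$ only by terms of relative order $g_\theta$.

Let $|\pm\rangle$ be the lowest states with $s_x=s_y=s_z=\pm1$, and let $E(T)$ be their common energy. Each is unique in its sector and has $P=0$. This follows from the Perron-Frobenius theorem: $H$ describes three Ising models with a ferromagnetic coupling of their energy densities [15], whose transfer matrix is nonnegative in the bond representation.

The supercharges commute with $H$ and reverse all three parities, so they exchange $|+\rangle$ and $|-\rangle$. The operator $K_i$ conserves the parities and is odd under $\chi_R\to-\chi_R$, which also exchanges the two states. With Pauli matrices $\rho^{1,2,3}$ on this doublet, Eq. (14) allows us to write

$$
Q_R=\sqrt E\,\rho^1,\qquad Q_L=\zeta\sqrt E\,\rho^2,\qquad K_i=k_i\rho^3,
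$$

where $\zeta=\pm1$ and $k_i=\langle+|K_i|+\rangle$. Matrix elements of $K_i$ leading out of the doublet do not enter the expectation value of Eq. (16), because the supercharges preserve the doublet. Since $\{\rho^1,[\rho^2,\rho^3]\}=4i$, the Hellmann-Feynman theorem gives $\partial E/\partial g_i=-2\zeta Ek_i$.

At weak coupling, $k_i\simeq1/2$ and $E\simeq(\pi T/2)(1-\sum_ig_i)$, so $\zeta=1$. The energy cannot reach zero while $k_i$ is finite, and so $\zeta$ cannot change. At every temperature, therefore,

$$
k_i=-\frac12\,\frac{\partial\ln E}{\partial g_i}. \tag{17}
$$

This identity is a quantitative counterpart of Witten's observation that a change of superpotential acts on the supercharges by conjugation [16]. One-point functions of the related supersymmetric sine-Gordon model have been studied using integrability [17], which Eq. (17) does not require.

We now restore the spin triplet. To first order, reversing $s_3$ in Eq. (5) costs $\delta=2\pi T[a+b(k_y+k_z)+ck_x]$, with the couplings of Eq. (6). Equation (17) gives $k_y+k_z=-\partial\ln E/\partial g_\theta$. Inserting this in Eq. (7), we obtain the central result,

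$$
\boxed{\;\xi_{\rm SDW}^{-1}-\xi_{\rm SS}^{-1}=-\pi T\left[g_\theta+2g_1^*+g_1^*\,\frac{\partial\ln E(T)}{\partial g_\theta}\right].\;} \tag{18}
$$

It involves no expansion in the running couplings $d$ and $f$.

Equation (9) provides an independent check. To first order in $g_1^*$ it gives $\dot b=d_0b+f_0c$ and $\dot c=2f_0b$. These are the variations of $\dot f=fd$ and $\dot d=f^2$, so

$$
b=g_1^*\frac{\partial f_0}{\partial g_\theta},\qquad c=g_1^*\frac{\partial d_0}{\partial g_\theta}. \tag{19}
$$

Equations (7), (8) and (19) reproduce Eq. (18) with $E=(\pi T/2)(1-d_0-2f_0)$.

Equation (19) also identifies the expansion parameter. Let $\lambda=\ln(T/M)$. For $1\ll\lambda\ll1/g_\theta$ we have $d_0\simeq f_0\simeq1/\lambda$ and $b\simeq c\simeq\pi g_1^*/(g_\theta\lambda)^2$. The terms omitted from Eq. (9) are controlled by $r$ and by

$$
\epsilon=\frac{b}{f_0}\simeq\frac{\pi g_1^*}{g_\theta^2\lambda}. \tag{20}
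$$

The growth of $\epsilon$ stops at $T\sim M$, where it is of order $g_1^*/g_\theta^2$. For $g_1^*\ll g_\theta^2$, the triplet is still weakly coupled when the transverse gap opens, and a region III exists. For $g_1^*\gtrsim g_\theta^2$, $b$ catches up with $f$ and there is no such separation of scales. When this happens at weak coupling, one enters the SO(6) regime of Ref. [9].

In region III, $T\ll M$ and $Tk_i$ tends to the vacuum value $\langle\kappa_i\rangle$. We compute it on the infinite line, where $\{Q_R,Q_L\}$ is a topological charge that commutes with local operators [18]. With $Q_\pm=(Q_R\pm Q_L)/\sqrt2$, the Jacobi identity gives

$$
\{Q_-,[Q_+,\kappa_i]\}=\{Q_R,[Q_L,\kappa_i]\}+[P,\kappa_i].
$$

Since $[P,\kappa_i]=i\partial_x\kappa_i$, Eq. (16) becomes

$$
\frac{\partial H}{\partial g_i}=\frac i2\Big\{Q_-,\int dx\,[Q_+,\kappa_i]\Big\}+\frac12\big[\kappa_i(\infty)-\kappa_i(-\infty)\big]. \tag{21}
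$$

The remaining integral converges, because its integrand is fermionic and has no vacuum value.

Take the expectation value in the kink at rest that is annihilated by $Q_-$. The first term vanishes, and the second is the condensate in one of the two vacua. For the vacuum reached from $|+\rangle$,

$$
\langle\kappa_i\rangle=\frac{\partial M}{\partial g_i}. \tag{22}
$$

The sign is fixed by Eq. (17), since $E$ must vanish as $T\to0$. Together, Eqs. (17) and (22) give $\ln E\simeq-2M/T$. This is a second check. The amplitude $\sqrt E=|\langle-|Q_R|+\rangle|$ describes tunneling between the vacua, which requires one kink to circle the ring and so carries the factor $e^{-M/T}$.

Replacing $\kappa_i$ by its condensate in Eq. (5) gives each member of the triplet the mass $m=2\pi b\langle\kappa_y+\kappa_z\rangle$. Hence the spin gap is

$$
\boxed{\;m\simeq2\pi g_1^*\frac{\partial M}{\partial g_\theta}\simeq2\pi^2\,\frac{g_1^*}{g_\theta^2}\,M\qquad(g_1^*\ll g_\theta^2).\;} \tag{23}
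$$

The estimate of Ref. [4] corresponds to the initial value of $b/f$. The additional factor $1/g_\theta$ comes from the growth of this ratio in Eq. (20).

Fluctuations of $\kappa_i$ cost an energy of order $M$, and leave an interaction $-g_1^*+O(m^2/M^2)$ within the triplet. Its relative effect on $m$ is of the order of this coupling times $\ln(M/m)$, which vanishes in our limit. The running of $a$ between $t$ and $M$ gives a relative correction of order $r$, which also vanishes.

In region II, $T\ll m$, the mass must be kept to all orders. This does not change $\delta$, because the zero mode of a free massive Majorana fermion is split by exactly $m$ on a ring of any length. Throughout regions III and II we therefore have

$$
\xi_{\rm SDW}^{-1}-\xi_{\rm SS}^{-1}\simeq m-\pi g_\theta T. \tag{24}
$$

All three components of the SDW have the same correlation length, so the selection of the transverse SDW found in Ref. [5] does not occur.

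We can now follow the crossover from region I into region III. For $\ln(T/M)\ll1/g_\theta$, the ratio $E/T$ is a universal function of $z=M/T$. Define

$$
\Phi(z)=-\frac{d\ln(E/T)}{d\ln z}\simeq
\begin{cases}3/\ln^2z,&z\ll1,\\ 2z,&z\gg1.\end{cases} \tag{25}
$$

The two limits follow from $E\simeq(\pi T/2)(1-3/\lambda)$ and $\ln E\simeq-2M/T$. For $r\ll1$, Eqs. (13) and (18) reduce the crossover condition to

$$
\Phi\!\left(\frac M{T_\times}\right)=\frac{g_\theta^3}{\pi g_1^*}. \tag{26}
$$

A solution always exists, since $\Phi$ is continuous and tends to $0$ and $\infty$ at the two ends. In the two limits,

$$
\ln\frac{T_\times}M\simeq\left(\frac{3\pi g_1^*}{g_\theta^3}\right)^{1/2}\qquad(g_\theta^3\ll g_1^*\ll g_\theta), \tag{27}
$$

$$
T_\times\simeq\frac m{\pi g_\theta}\simeq2\pi\,\frac{g_1^*}{g_\theta^3}\,M\qquad(g_1^*\ll g_\theta^3). \tag{28}
$$

At $T_\times$, the parameter $\epsilon$ is of order $r^{1/2}$ in the range of Eq. (27), and at most of order $g_\theta$ for $g_1^*\lesssim g_\theta^3$. The expansion is thus controlled at the crossover whenever $r\ll1$, even if it fails at lower temperatures. Equation (27) joins Eq. (12) and gives $\pi-F(r)\simeq(3\pi r)^{1/2}$ for small $r$. Table I collects the results.

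We have evaluated $\Phi$ only in the limits (25), and have not shown that it is monotonic for $z\sim1$. Its values there would require the finite-size spectrum of the supersymmetric sine-Gordon model, for which integral equations have been proposed [19]. None of the results above depends on those equations.

**TABLE I.** The crossover at weak coupling. In every row, $M$ is the transverse gap at $g_1=0$ for the same $g_\theta$ and $t$.

| Backward scattering | Region III | Position of the crossover | $T_\times$ |
|---|---|---|---|
| $g_1^*/g_\theta$ fixed | absent | region I | Eq. (12) |
| $g_\theta^2\lesssim g_1^*\ll g_\theta$ | absent | region I | Eq. (27) |
| $g_\theta^3\ll g_1^*\ll g_\theta^2$ | present | region I | Eq. (27) |
| $g_1^*\sim g_\theta^3$ | present | boundary of I and III | Eq. (26) |
| $g_1^*\ll g_\theta^3$ | present | region III | Eq. (28) |

These results bear on the interpretation of pressure in Ref. [5]. Both $M$ and $g_1^*$ increase with $t$, so $T_\times$ increases with $t$ in Eqs. (27) and (28). Raising the hopping at fixed temperature then takes the system from SDW to SS fluctuations, as proposed there. This conclusion does not require region III.

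For Hubbard chains, $g_1=g_2=g$, the condition $m\ll M$ requires $\ln(\Lambda/t)\gg\pi^2/g^2$, so region III appears only for extremely weak hopping. The parameters of Ref. [5] give $g_\theta=0.55$, $g_1^*\simeq0.15$ and $2\pi^2g_1^*/g_\theta^2\simeq10$. Such couplings are too large for quantitative use of our formulas, but they are far from satisfying $m\ll M$. A three-dimensional transition depends also on the amplitudes of the correlations and on the coupling between ladders, which we have not calculated.

In conclusion, supersymmetry relates the splitting of the SDW and SS correlation lengths of two chains to a single level of the transverse modes. It yields the spin gap (23) and the crossover temperature (28) with exact coefficients, in a region that the perturbative renormalization group cannot reach. The ratio $g_1^*/g_\theta^2$ decides whether region III exists, and the ratio $g_1^*/g_\theta^3$ decides whether the crossover lies inside it.

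---

[1] D. Jérome and H. J. Schulz, Adv. Phys. **31**, 299 (1982).

[2] R. Duprat and C. Bourbonnais, Eur. Phys. J. B **21**, 219 (2001); J. C. Nickel, R. Duprat, C. Bourbonnais, and N. Dupuis, Phys. Rev. B **73**, 165126 (2006).

[3] M. Fabrizio, Phys. Rev. B **48**, 15838 (1993); L. Balents and M. P. A. Fisher, Phys. Rev. B **53**, 12133 (1996).

[4] H. J. Schulz, Phys. Rev. B **53**, R2959 (1996). In our notation, $g_2^*=(g_\theta+g_1^*)/2$.

[5] H. Yoshioka and Y. Suzumura, arXiv:cond-mat/9609154 (1996).

[6] A. M. Finkel'stein and A. I. Larkin, Phys. Rev. B **47**, 10461 (1993).

[7] D. G. Shelton and D. Sénéchal, Phys. Rev. B **58**, 6818 (1998).

[8] A. M. Tsvelik, Phys. Rev. B **83**, 104405 (2011).

[9] H.-H. Lin, L. Balents, and M. P. A. Fisher, Phys. Rev. B **58**, 1794 (1998); H. J. Schulz, arXiv:cond-mat/9808167.

[10] D. Controzzi and A. M. Tsvelik, Phys. Rev. B **72**, 035110 (2005). For the O(3)×O(3) flow, see also P. Azaria, E. Boulat, and P. Lecheminant, Phys. Rev. B **61**, 12112 (2000).

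[11] E. Witten, Nucl. Phys. B **142**, 285 (1978).

[12] J. Sólyom, Adv. Phys. **28**, 201 (1979).

[13] J. Sirker and A. Klümper, Phys. Rev. B **66**, 245102 (2002).

[14] C. Ahn, D. Bernard, and A. LeClair, Nucl. Phys. B **346**, 409 (1990); P. Fendley and H. Saleur, arXiv:hep-th/0105148.

[15] R. Shankar, Phys. Rev. Lett. **55**, 453 (1985).

[16] E. Witten, Nucl. Phys. B **202**, 253 (1982).

[17] P. Baseilhac and V. A. Fateev, Nucl. Phys. B **532**, 567 (1998); C. Babenko and F. Smirnov, arXiv:1905.09602.

[18] E. Witten and D. Olive, Phys. Lett. B **78**, 97 (1978).

[19] Z. Bajnok, C. Dunning, L. Palla, G. Takács, and F. Wágner, arXiv:hep-th/0309120; Á. Hegedűs, F. Ravanini, and J. Suzuki, arXiv:hep-th/0610012. Our level $E$ has all three fermions periodic. It differs by a twist from the zero-energy Ramond ground state of that model.
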